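\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{scheme}{Scheme}[section]

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\Right}{\mathrm{Right}}
\newcommand{\RLWE}{\mathrm{RLWE}}
\newcommand{\qh}{\tfrac{q}{2}}
\newcommand{\ii}{\mathrm{i}}

\title{Classical Homomorphic Encryption for Quantum Circuits\\
with Polylogarithmic Overhead}
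\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a quantum leveled fully homomorphic encryption scheme with classical keys in which the overhead of evaluating a wide circuit is polylogarithmic in the security parameter $\lambda$. Earlier schemes spend $\Omega(\lambda)$ quantum gates on every non-Clifford gate. We show that a single classical ciphertext can control many quantum gates at once if it has a property that we call two-sidedness, and that ring learning with errors provides such ciphertexts. With a polynomial modulus, a circuit $C$ with $t$ $T$ gates arranged in $L$ layers is evaluated using $|C|+(t+\lambda L)\,\polylog(\lambda)$ quantum gates. With a quasi-polynomial modulus, the classical work of the server has polylogarithmic overhead as well.
\end{abstract}

\section{Introduction}
How much more does it cost a quantum server to compute on the encrypted data of a classical client than to compute in the clear? Quantum gates are the scarce resource in delegated quantum computing, so one would like their number to be nearly unaffected by the level of security that the client asks for.

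For classical circuits, this question was answered by Gentry, Halevi and Smart \cite{GHS12}. A ciphertext must have at least $\lambda$ bits, where $\lambda$ is the security parameter, but it can hold almost $\lambda$ bits of data \cite{SV14}. By computing on such packed ciphertexts, they evaluate circuits of width $\Omega(\lambda)$ with overhead $\polylog(\lambda)$, assuming the hardness of ring learning with errors (Ring-LWE).

To our knowledge, no quantum analogue of this result is known. Building on schemes with a quantum client \cite{BJ15,DSS16}, Mahadev \cite{Mah18} gave the first leveled fully homomorphic scheme for quantum circuits with classical keys, from LWE with a superpolynomial noise ratio. Brakerski \cite{Bra18} reduced the modulus to a polynomial. Gupte and Vaikuntanathan \cite{GV24} gave a generic construction, which can be instantiated from Ring-LWE, by remotely preparing the gadgets of \cite{DSS16} (see also \cite{LGT26} on the cost of these gadgets). Bartusek and Khurana \cite{BK25} isolated oblivious state preparation as the underlying primitive. In each of these schemes, every non-Clifford gate needs its own evaluation of a cryptographic function in superposition. This evaluation involves $\Omega(\lambda)$ qubits, so the overhead is $\Omega(\lambda)$ even if rings are used.

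Applications inherit this factor. For example, the recent verification protocol of Holler and Natarajan \cite{HN26} accounts for a multiplicative $\mathrm{poly}(\lambda)$ overhead from homomorphic evaluation. They obtain quasilinear resources by assuming subexponential hardness and taking $\lambda$ polylogarithmic in the circuit size. Under polynomial hardness, this approach gives $|C|^{1+\epsilon}$ gates.

In this paper, we show that one evaluation in superposition, of size $\lambda\,\polylog(\lambda)$, can serve $n=\Theta(\lambda/\log\lambda)$ non-Clifford gates. It suffices to perform the following task, which we call the \emph{packed phase operation}. Given one classical ciphertext encrypting $\mu\in\bits^n$, the server applies
\begin{equation}\label{eq:goal}
S^{\mu_1}\otimes\cdots\otimes S^{\mu_n},\qquad S=\mathrm{diag}(1,\ii),
\end{equation}
to $n$ qubits, up to Pauli operators that can be computed from its measurement results and a secret key.

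Our operation uses neither claws nor a lattice trapdoor. We regard the ciphertext as a matrix $M$ over $\Z_q$, and the server applies the linear map
\begin{equation}\label{eq:W}
W:\ \ket{j}\ket{e}\ket{b}\ \longmapsto\ \ket{j}\ket{e+Mj+\qh Ub}\ket{b},
\end{equation}
where $b\in\bits^n$ and $U$ is a fixed binary matrix. The registers $j$ and $e$ begin in a state that is concentrated near $0$ in \emph{both} the standard basis and the Fourier basis. The server then measures the second register in the standard basis and the first in the Fourier basis. The first outcome is a noisy product with $M$, and the second is a noisy product with $M^{\top}$. We call $M$ \emph{two-sided} if the key holder can use the first outcome to find the standard basis value of each qubit with $\mu_i=0$, and the second to find the Hadamard basis value of each qubit with $\mu_i=1$. The $n$ qubits are then in BB84 states with bases $\mu$, and such states implement \eqref{eq:goal}.

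We show that a Ring-LWE ciphertext encrypting a suitable polynomial is two-sided (Theorem \ref{thm:twosided}), and that such ciphertexts can be used to evaluate quantum circuits (Theorems \ref{thm:main} and \ref{thm:total}). The result is as follows.

\begin{thm}[Informal]\label{thm:informal}
Suppose that Ring-LWE in dimension $\lambda$ with polynomial modulus is hard for quantum polynomial time. Then there is a quantum leveled fully homomorphic encryption scheme with classical keys in which a Clifford$+T$ circuit $C$ with $t$ $T$ gates and $T$-depth $L$ is evaluated using
\[
|C|+(t+\lambda L)\cdot\polylog(\lambda)
\]
quantum gates and polynomial classical time. If Ring-LWE is also hard with quasi-polynomial modulus, a circuit of depth $D$ on $w$ qubits can be evaluated in total time $(w+\lambda)D\cdot\polylog(\lambda)$, classical work included.
\end{thm}

The quantum overhead is therefore polylogarithmic whenever $\lambda L=O(|C|)$, and only polynomial hardness is needed. We note three limitations. As in \cite{GHS12}, we assume Ring-LWE, and we do not know how to obtain the same bound from plain LWE. Also as in \cite{GHS12}, narrow circuits do not benefit from packing: a layer containing a single $T$ gate still costs $\lambda\,\polylog(\lambda)$. Finally, our correctness error is $\lambda^{-\Omega(\log\lambda)}$, which is negligible but not exponentially small.

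\section{Overview}
We follow the architecture of \cite{BJ15,Mah18}: the data is hidden by a Pauli one time pad, and the pad is encrypted under a classical homomorphic scheme. This section describes the parts that change, and where their ingredients come from.

\subsection{Reduction to the Packed Phase Operation}
A Clifford gate is applied directly to the padded state, and it changes the pad by a public linear map. For $T=\mathrm{diag}(1,\exp(\ii\pi/4))$ we have, up to a global phase,
\begin{equation}\label{eq:T}
TX^xZ^z=S^xX^xZ^zT.
\end{equation}
Since $S^2=Z$, a second application of $S^x$ restores a Pauli pad. Thus a batch of $n$ parallel $T$ gates requires one operation \eqref{eq:goal}, with $\mu$ equal to the $X$ keys of the batch. As in \cite{Bro15}, we apply $S^{\mu_i}$ by consuming an ancilla in the state $S^{\mu_i}\ket{\pm}$. The problem becomes that of preparing $n$ qubits in hidden bases. For one qubit, this is the task studied in \cite{CCKW19,AMMW22,BK25}.

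\subsection{Packed Phase Operation}
It is natural to try to run the encrypted CNOT operation of \cite{Mah18} with many control qubits and one ciphertext. The obstacle is the removal of the preimage register, which is now shifted by a $\Z_q$-linear function of all the controls. Measuring its bits in the Hadamard basis leaves a phase that is nonlinear in the controls, because of carries. Measuring it in the Fourier basis over $\Z_q$ leaves rotations by arbitrary angles. Neither is a Pauli operator.

In \eqref{eq:W}, the register multiplied by $M$ holds no data. It is a wide superposition, and an unwanted linear phase only translates the result of its Fourier measurement. The qubits $b$ are coupled through the coefficient $q/2$, so the only phases they receive are signs. Moreover, $W$ permutes the standard basis and also permutes the Fourier basis. The analysis therefore splits into two classical calculations, and no noise flooding is needed.

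Several ideas here are borrowed. Fourier duality for noisy linear maps goes back to \cite{Reg05}, and \cite{Bra18} used it to obtain a polynomial modulus. Wide superpositions over multiples of an LWE sample appear in \cite{BKSW18}. Using a matrix that is decodable in one mode and lossy in the other, depending on short vectors in a lattice or its dual, is in the spirit of the oblivious transfer protocol of \cite{BD18}.

\subsection{Example of a Two-Sided Ciphertext}
Take a Ring-LWE public key $(a_1,\,a_2\approx a_1s)$ and a ciphertext $(c_1,c_2)\approx(a_1r,\,a_2r+\qh V)$ of a binary polynomial $V$. Then
\[
M=\begin{pmatrix}a_1&c_1\\a_2&c_2\end{pmatrix}
\quad\text{satisfies}\quad
(-s,1)\,M\approx(0,\qh V),\qquad
M\begin{pmatrix}-r\\1\end{pmatrix}\approx\begin{pmatrix}0\\ \qh V\end{pmatrix}.
\]
The secret key decrypts $M$ from the left, and the encryption randomness decrypts it from the right. To pack $n$ bits, we associate an irreducible polynomial $\pi_i\in\F_2[Y]$ with each position, and let $V$ be the product of the $\pi_i$ with $\mu_i=0$. Multiplication by $M$ and both decoding procedures then reduce to fast polynomial arithmetic.

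\subsection{Paper Outline}
Section \ref{sec:prelim} fixes notation and recalls the classical tools. Section \ref{sec:two} defines two-sided ciphertexts and derives the packed phase operation, and Section \ref{sec:example} constructs them. Section \ref{sec:qfhe} gives the full scheme and proves the first half of Theorem \ref{thm:informal}. Section \ref{sec:classical} proves the second half.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The security parameter $\lambda$ is a sufficiently large power of $2$, and logarithms are to base $2$. The modulus is $q=\lambda^{\alpha}$ for an even constant $\alpha$, fixed in Section \ref{sec:qfhe}. We set
\[
K=\sqrt q,\qquad \kappa=\log^2\lambda,\qquad \Delta=\kappa K.
\]
Elements of $\Z_q$ are represented in $(-q/2,q/2]$, and $\|\cdot\|$ is the maximum norm. For $u\in\Z_q$, let $\rd(u)=0$ if $|u|<q/4$ and $\rd(u)=1$ otherwise. We apply $\rd$ to vectors coordinatewise, so that $\rd(\qh v+e)=v\bmod 2$ whenever $\|e\|<q/4$.

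The notation $\Ot(\cdot)$ hides factors $\polylog(\lambda)$. A circuit is \emph{fast} if it has size $\Ot(\lambda)$ and depth $\polylog(\lambda)$. The circuits to be evaluated have polynomial size; when fixing parameters we use only the bound $\lambda^{\log\lambda}$ on their size. Classical time is measured on a RAM, and excludes a one-time polynomial precomputation that depends only on $\lambda$.

\subsection{Ring Learning with Errors}
Let $R=\Z[Y]/(Y^\lambda+1)$ and $R_q=R/qR$. We identify ring elements with their coefficient vectors and write $\bar a=a(Y^{-1})$. Then
\[
\ip{af}{g}=\ip{f}{\bar a g},\qquad \|\bar a\|=\|a\|,\qquad \|af\|\le\lambda\|a\|\|f\|.
\]
The first $\lambda/2$ coefficients of $f$ are denoted $\low(f)$. Polynomials of degree at most $u$ with $\polylog(\lambda)$-bit coefficients can be multiplied in size $\Ot(u)$ and depth $\polylog(\lambda)$, for $u=O(\lambda)$ \cite{SS71}. The same holds for reduction modulo a fixed polynomial over $\F_2$, which takes two multiplications \cite{GG13}.

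Let $\chi$ be the distribution on $R$ whose coefficients are independent discrete Gaussians of parameter $\lambda$, truncated to $[-\lambda^2,\lambda^2]$.

\begin{deff}[\cite{LPR13}, normal form]
The assumption $\RLWE_q$ states that, for $s\leftarrow\chi$, no quantum polynomial time algorithm distinguishes polynomially many pairs $(a,\,as+e)$, with $a\in R_q$ uniform and $e\leftarrow\chi$, from uniform pairs with non-negligible advantage.
\end{deff}

We use the encryption scheme of \cite{LPR13}, which we call LPR. Its public key is one such pair $(a_1,\ a_2=a_1s+e_0)$. An encryption of $v\in R_q$ is
\[
(a_1r+\eta_1,\ a_2r+\eta_2+v),\qquad r,\eta_1,\eta_2\leftarrow\chi.
\]
Under $\RLWE_q$, the public key together with polynomially many ciphertexts is indistinguishable from uniform, even given the messages, provided that these are independent of the coins of the scheme. (First replace $a_2$ by a uniform element, and then view each ciphertext as two samples with secret $r$.)

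\subsection{Quantum Computation Preliminaries}
We count gates from $\{H,S,\mathrm{CNOT},T\}$ and single qubit preparations and measurements. Gates may be chosen according to classical data. A fast Boolean circuit for a function $f$ gives a fast quantum circuit for $\ket{u}\ket{v}\mapsto\ket{u}\ket{v+f(u)}$, by computing $f$, adding and uncomputing.

The Fourier basis of a $\Z_q$ register consists of the states $\ket{\hat p}=q^{-1/2}\sum_u\omega^{pu}\ket u$, where $\omega=\exp(2\pi\ii/q)$. For a qubit it is the Hadamard basis. Since $q$ is a power of $2$, the textbook Fourier circuit and the Solovay--Kitaev theorem implement a Fourier measurement to error $2^{-\kappa}$ with $\polylog(\lambda)$ gates.

\subsection{Homomorphic Encryption}
We use the standard notion of quantum leveled fully homomorphic encryption with classical keys \cite{BJ15,Mah18}. Key generation is classical and takes a bound $L$ on the $T$-depth. Classical messages have classical encryptions. Decrypting an evaluated ciphertext must give the output of the circuit up to negligible trace distance, also in the presence of a reference system. The decryption procedure may depend on the number of outputs but not otherwise on the circuit (compactness). CPA security means that an efficient adversary, given the public and evaluation keys, cannot distinguish an encryption of a register of its choice from an encryption of zeros.

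From the classical scheme we need the following form of decryption. We identify a block of $\lambda$ bits with a binary polynomial in $R$.

\begin{deff}\label{def:lin}
A classical scheme \textnormal{HE} has \emph{linear decryption} with length $\ell$ and noise $B$ if the following hold.
\begin{enumerate}
\item $\mathrm{HE.KeyGen}(1^\lambda,1^h)$ outputs $pk$, $evk$ and a secret key $\sigma\in R_q^\ell$. Encryption of bit strings is CPA secure against quantum adversaries who hold $pk$ and $evk$.
\item Given an encryption of a string $u$ and a Boolean circuit $F$ of depth at most $h$, $\mathrm{HE.Eval}$ outputs, for each block $v$ of $F(u)$, a vector $\gamma\in R_q^\ell$ that always satisfies
\begin{equation}\label{eq:lin}
\textstyle\sum_{i=1}^{\ell}\gamma_i\sigma_i=\qh v+e,\qquad\|e\|\le B.
\end{equation}
\end{enumerate}
\end{deff}

\begin{lem}[\cite{GSW13,BV14}]\label{lem:gsw}
There is a constant $\alpha_0\geq5$ such that, for every constant $\alpha>\alpha_0$, $\RLWE_q$ implies a scheme with linear decryption with $\ell=\lambda+1$ and $B=\lambda^{\alpha_0}$.
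\end{lem}
\begin{proof}
The constant coefficient of $as+e$ is $\ip{\bar a}{s}$ plus one noise coefficient. Hence $\RLWE_q$ implies LWE in dimension $\lambda$ with the same modulus and noise; a random shift makes the secret uniform.

Under this assumption, \cite{BV14} turns the scheme of \cite{GSW13} into a leveled scheme by bootstrapping along a chain of keys, evaluating decryption as a branching program. The noise of an evaluated ciphertext is at most a fixed polynomial in $\lambda$ and $\log q$, independent of the depth. It is therefore at most $\lambda^{\alpha_0}$, and this bound always holds because $\chi$ is bounded. As $q$ is a power of $2$, one column of an evaluated ciphertext of a bit $v_u$ is a vector $c^{(u)}\in\Z_q^{\lambda+1}$ whose inner product with the last secret key $\sigma\in\Z_q^{\lambda+1}$ is $\qh v_u$ plus this noise. Regard the entries of $\sigma$ as constants in $R_q$ and output $\gamma=\sum_{u<\lambda}Y^uc^{(u)}$.
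\end{proof}

\section{Two-Sided Ciphertexts}\label{sec:two}
Fix dimensions $m,m'=O(\lambda)$ and a public matrix $U\in\bits^{m\times n}$.

\begin{deff}[Two-Sided Ciphertexts]\label{def:two}
A matrix $M\in\Z_q^{m\times m'}$ is a \emph{two-sided ciphertext} for $\mu\in\bits^n$, with decoders $\Left:\Z_q^m\to\bits^n$ and $\Right:\Z_q^{m'}\to\bits^n$, if the following conditions hold for all $b\in\bits^n$ and all $j,p\in\Z_q^{m'}$ and $e,k\in\Z_q^m$ of norm at most $\Delta$.
\begin{enumerate}
\item If $\mu_i=0$, then $\Left(e+Mj+\qh Ub)_i=b_i$.
\item If $\mu_i=1$, then $\Right(p-M^\top k)_i=(U^\top k)_i\bmod 2$.
\end{enumerate}
The ciphertext is \emph{fast} if $(j,b)\mapsto Mj+\qh Ub$ has a fast circuit that can be written down from the public description of $M$.
\end{deff}

The decoders depend on secret information and are never run in the clear by the server.

\subsection{Probe States}
We need a state of one $\Z_q$ register that is small in both bases. A discrete Gaussian would serve, but the following state has a simple exact preparation.

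\begin{lem}\label{lem:probe}
There is a state $\ket\phi$ on $\Z_q$ with the following properties.
\begin{enumerate}
\item A standard basis measurement always gives $u$ with $|u|\le\Delta$.
\item A Fourier basis measurement gives $p$ with $|p|>\Delta$ with probability at most $\kappa4^{1-\kappa}$.
\item A procedure with $\polylog(\lambda)$ gates prepares $\ket\phi$ exactly, except that it aborts with probability at most $\exp(-\kappa)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\beta(u)$ be the probability that $\kappa$ independent uniform elements of $\{0,\dots,K-1\}$ sum to $u$. Let $\ket\phi$ be proportional to $\sum_u\beta(u)\ket u$. The support of $\beta$ lies in $[0,\Delta)$ and $\Delta<q/2$, which gives the first property.

To prepare the state, put $\kappa$ registers in the uniform superposition over $\{0,\dots,K-1\}$ and add all the others into the first. Measure the $\log K$ low qubits of each of the other registers in the Hadamard basis, and accept if all results are $0$. The unnormalized accepted state is
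\[
\sum_u K^{\kappa}\beta(u)\cdot K^{-\kappa/2}\cdot K^{-(\kappa-1)/2}\ket u=\sqrt K\sum_u\beta(u)\ket u .
\]
By Cauchy--Schwarz, the acceptance probability is $A=K\sum_u\beta(u)^2\ge K/(\kappa K)=1/\kappa$. Making up to $\kappa^2$ attempts gives the third property.

Let $\Phi(p)=K^{-1}\sum_{u=0}^{K-1}\omega^{-pu}$. Since $\beta$ is a $\kappa$-fold convolution, the Fourier outcome $p$ has probability $A^{-1}(K/q)|\Phi(p)|^{2\kappa}$. Parseval's identity gives $\sum_p(K/q)|\Phi(p)|^2=1$. For $|p|\ge K=q/K$,
\[
|\Phi(p)|\le\frac1{K|\sin(\pi p/q)|}\le\frac{q}{2K|p|}\le\frac12 .
\]
The total probability of these outcomes is thus at most $A^{-1}4^{-(\kappa-1)}\le\kappa4^{1-\kappa}$.
\end{proof}

\subsection{Packed State Preparation}
Given $M$, the server runs the following procedure.
\begin{enumerate}
\item Prepare $\ket\phi^{\otimes m'}\ket\phi^{\otimes m}\ket+^{\otimes n}$.
\item Apply the unitary $W$ of \eqref{eq:W}.
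\item Measure the second register in the standard basis, obtaining $y\in\Z_q^m$. Measure the first register in the Fourier basis, obtaining $d\in\Z_q^{m'}$. Keep the $n$ qubits.
\end{enumerate}
Define $\zeta=\zeta(y,d)\in\bits^n$ by
\begin{equation}\label{eq:zeta}
\zeta_i=\begin{cases}\Left(y)_i&\text{if }\mu_i=0,\\ \Right(d)_i&\text{if }\mu_i=1.\end{cases}
\end{equation}

\begin{claim}\label{cl:prep}
Let $M$ be a two-sided ciphertext for $\mu$. The joint state of $(y,d)$ and the $n$ qubits is within trace distance $2^{-\Omega(\kappa)}$ of a state in which, for every $(y,d)$, the qubits are exactly $\bigotimes_iH^{\mu_i}\ket{\zeta_i}$. If $M$ is fast, so is the procedure.
\end{claim}
\begin{proof}
The statement about efficiency follows from Lemma \ref{lem:probe} and Section \ref{sec:prelim}. Aborts and the approximation of the Fourier measurements contribute $O(\lambda2^{-\kappa})$ to the error, so we ignore them.

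Suppose that after the procedure we measure qubit $i$ in the standard basis if $\mu_i=0$, and in the Hadamard basis if $\mu_i=1$. For $c\in\bits$, let $E_c$ be the event that the result differs from $\zeta_i$ for some $i$ with $\mu_i=c$.

The event $E_0$ involves only the second register and the qubits with $\mu_i=0$, all measured in the standard basis. Its probability does not depend on how the remaining registers are measured, so we may measure everything in the standard basis. Since $W$ permutes this basis, we may equally measure before applying $W$. This gives $j,e,b$ with $\|j\|,\|e\|\le\Delta$, and then $y=e+Mj+\qh Ub$. By the first condition of Definition \ref{def:two}, $\Pr[E_0]=0$.

Similarly, to find $\Pr[E_1]$ we may measure everything in the Fourier basis. For $y=e+Mj+\qh Ub$ and $v\in\bits^n$ we have
\[
\omega^{\ip pj+\ip ke}(-1)^{\ip vb}=\omega^{\ip{p-M^\top k}{j}+\ip ky}(-1)^{\ip{v+U^\top k}{b}} .
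\]
Therefore $W$ maps the Fourier basis state labelled $(p,k,v)$ to the one labelled
\[
(p-M^\top k,\ k,\ v+U^\top k\bmod 2),
\]
and we may again measure before applying $W$. This gives $v=0$, and it gives $\|p\|,\|k\|\le\Delta$ except with probability $\epsilon=(m+m')\kappa4^{1-\kappa}$. Now $d=p-M^\top k$, and qubit $i$ yields $(U^\top k)_i\bmod2$. By the second condition of Definition \ref{def:two}, $\Pr[E_1]\le\epsilon$.

Let $\epsilon_{y,d}$ be the probability of $E_0\cup E_1$ given $(y,d)$. The conditional state of the qubits has overlap $1-\epsilon_{y,d}$ with the pure state $\bigotimes_iH^{\mu_i}\ket{\zeta_i}$, so their trace distance is at most $\sqrt{\epsilon_{y,d}}$. By concavity, the average of this quantity is at most $\sqrt\epsilon=2^{-\Omega(\kappa)}$.
\end{proof}

\subsection{Packed Phase Operation}
\begin{claim}\label{cl:phase}
Let $M$ be a fast two-sided ciphertext for $\mu$. There is a fast procedure which acts on $n$ data qubits and outputs $(y,d)$ and $o\in\bits^n$. It is within diamond distance $2^{-\Omega(\kappa)}$ of an ideal operation that samples $(y,d,o)$ independently of the data and applies
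\[
\bigotimes_{i=1}^nS^{\mu_i}Z^{\zeta_i\oplus o_i\mu_i}.
\]
\end{claim}
\begin{proof}
Run the procedure of Claim \ref{cl:prep} on fresh registers, and replace its output by the ideal one. Apply $HS^\dagger$ to each prepared qubit. Up to phases, this gate maps $\ket{\zeta_i}$ to $Z^{\zeta_i}\ket+$ and $H\ket{\zeta_i}$ to $SZ^{\zeta_i}\ket+$. The $i$th ancilla is now proportional to $\ket0+\theta\ket1$, where $\theta=\ii^{\mu_i}(-1)^{\zeta_i}$.

Apply a CNOT from data qubit $i$ to this ancilla and measure the ancilla, obtaining $o_i$. The amplitude of the data value $u\in\bits$ is multiplied by $\theta^{u\oplus o_i}/\sqrt2$. Thus $o_i$ is uniform, and the data undergoes $\mathrm{diag}(1,\theta)$ if $o_i=0$ and $\mathrm{diag}(1,\theta^{-1})$ if $o_i=1$, up to a phase. Finally, $\theta^{-1}=(-1)^{\mu_i}\theta$.
\end{proof}

This also gives $n$ encrypted CNOT operations in the sense of \cite{Mah18}. Indeed, $2uv=u+v-(u\oplus v)$ for bits $u,v$. So a controlled-$Z$ gate raised to the power $\mu_i$ is obtained, up to Pauli operators, by applying $S^{\mu_i}$ to each of the two qubits and to their parity.

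\section{Example of a Two-Sided Ciphertext}\label{sec:example}
We first encode $\mu$ as a polynomial. We then show how to convert the output of any scheme with linear decryption into a two-sided ciphertext.

\subsection{Packing}
Let $n$ be the largest power of $2$ with $n\le\lambda/(2\log\lambda)$. There are at least $\lambda/(2\log\lambda)$ irreducible polynomials of degree $\log\lambda$ in $\F_2[Y]$, so we can fix distinct ones $\pi_1,\dots,\pi_n$. For $\mu\in\bits^n$, define in $\F_2[Y]$
\[
V_\mu=\prod_{l:\,\mu_l=0}\pi_l,\qquad U_i=\prod_{l\ne i}\pi_l,\qquad \rho_i=\prod_{l\ne i:\,\mu_l=1}\pi_l .
\]
Then $\deg V_\mu\le\lambda/2$ and $\deg U_i,\deg\rho_i<\lambda/2$. We lift these polynomials to $R$ with coefficients in $\bits$. We will use two facts:
\begin{align}
\mu_i=0&\ \Longrightarrow\ \pi_i\text{ divides }V_\mu\text{ and each }U_l\text{ with }l\ne i,\text{ but not }U_i;\label{eq:f0}\\
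\mu_i=1&\ \Longrightarrow\ V_\mu\rho_i=U_i\text{ in }\F_2[Y].\label{eq:f1}
\end{align}
The next lemma consists of standard product tree computations \cite{GG13}; the last item is a transposed one, as in \cite{BLS03}.

\begin{lem}\label{lem:trees}
The following maps over $\F_2$ have fast circuits:
\begin{enumerate}
\item $\mu\mapsto V_\mu$;
\item $b\mapsto\sum_ib_iU_i$;
\item $f\mapsto(f\bmod\pi_i)_{i\le n}$, for $\deg f<\lambda$;
\item $(\mu,g)\mapsto(\ip{\rho_i}g)_{i\le n}$, for $g\in\F_2^{\lambda/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the complete binary tree with leaves $1,\dots,n$. Identify a node with its set $I$ of leaves, denote its children by $I'$ and $I''$, and let $\Pi_I=\prod_{l\in I}\pi_l$.

For the first map, multiply up the tree, starting from $\pi_l$ or $1$ at leaf $l$ according to $\mu_l$. The same method computes all the products $N_I=\prod_{l\in I:\,\mu_l=1}\pi_l$. For the second map, set $A_{\{i\}}=b_i$ and $A_I=A_{I'}\Pi_{I''}+A_{I''}\Pi_{I'}$, and output the value at the root. For the third, reduce modulo $\Pi_I$ down the tree.

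For the fourth map, define
\[
G_I(u)=\Big\langle Y^u\prod_{l\notin I:\,\mu_l=1}\pi_l,\ g\Big\rangle,\qquad 0\le u<|I|\log\lambda .
\]
The polynomials here have degree less than $\lambda/2$. At the root, $G_I(u)=g_u$, and at a leaf, $G_{\{i\}}(0)=\ip{\rho_i}g$. Moreover,
\[
G_{I'}(u)=\sum_v(N_{I''})_v\,G_I(u+v),
\]
and symmetrically for $I''$. These values are consecutive coefficients of the product of $\sum_uG_I(u)Y^u$ with the reversal of $N_{I''}$, taken as a polynomial of formal degree $|I''|\log\lambda$.

In every case, a node $I$ performs $O(1)$ operations on polynomials of degree $O(|I|\log\lambda)$ (or $O(\lambda)$ at the root). Each of the $O(\log\lambda)$ levels of the tree is therefore fast.
\end{proof}

\subsection{Encryption Conversion}
Let HE have linear decryption with length $\ell$ and noise $B$. We require that
\begin{equation}\label{eq:params}
\sqrt q>16\,\kappa\lambda^4E,\qquad\text{where } E=B+\ell\lambda^3\log q .
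\end{equation}
Take $m=2\lambda$ and $m'=3\lambda/2$. We identify $\Z_q^m$ with $R_q^2$, and $\Z_q^{m'}$ with the pairs $(j_1,j_2)\in R_q^2$ for which $\deg j_2<\lambda/2$. Column $i$ of $U$ is $(0,U_i)$. The conversion is the usual key switching technique.

\begin{scheme}\label{sch:convert}\textbf{Conversion to Two-Sided Ciphertexts}
\begin{itemize}
\item Setup$(\sigma)$: Sample an LPR key $(a_1,\ a_2=a_1s+e_0)$. For $1\le i\le\ell$ and $0\le\nu<\log q$, let $(c_1^{i\nu},c_2^{i\nu})$ be an LPR encryption of $2^\nu\sigma_i$ with randomness $r^{i\nu},\eta_1^{i\nu},\eta_2^{i\nu}$. The public switching key $swk$ consists of $(a_1,a_2)$ and these ciphertexts. The secret hint is $\tau=(s,(r^{i\nu})_{i,\nu})$.
\item Convert$_{swk}(\gamma)$: Write $\gamma_i=\sum_\nu2^\nu\gamma_{i\nu}$ with binary polynomials $\gamma_{i\nu}$. Compute
$(c_1,c_2)=\sum_{i,\nu}\gamma_{i\nu}(c_1^{i\nu},c_2^{i\nu})$.
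The output $(a_1,a_2,c_1,c_2)$ describes the matrix
\[
M(j_1,j_2)=(a_1j_1+c_1j_2,\ a_2j_1+c_2j_2).
\]
\item $\Left(y_1,y_2)$: Let $f=\rd(y_2-sy_1)\in\F_2[Y]$. Bit $i$ of the output is $0$ if $\pi_i$ divides $f$, and $1$ otherwise.
\item $\Right(d_1,d_2)$: Let $r=\sum_{i,\nu}\gamma_{i\nu}r^{i\nu}$ and $g=\rd(d_2-\low(\bar rd_1))$. Bit $i$ of the output is $\ip{\rho_i}g\bmod2$.
\end{itemize}
\end{scheme}

\subsection{Proof of Two-Sidedness}
\begin{thm}\label{thm:twosided}
Assume \eqref{eq:params}, and let $\gamma$ satisfy \eqref{eq:lin} with $v=V_\mu$. Then $\mathrm{Convert}_{swk}(\gamma)$ is a fast two-sided ciphertext for $\mu$. The string $\zeta$ of \eqref{eq:zeta} can be computed from $(\tau,\gamma,\mu,y,d)$ in size $\Ot(\ell\lambda)$ and depth $\polylog(\lambda)$.
\end{thm}
\begin{proof}
The efficiency statements follow from fast multiplication and Lemma \ref{lem:trees}, since $\qh Ub$ depends only on $Ub\bmod2$.

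By linearity and \eqref{eq:lin},
\begin{equation}\label{eq:form}
c_1=a_1r+\eta_1,\qquad c_2=a_2r+\eta_2+\qh V_\mu,\qquad\|r\|,\|\eta_1\|,\|\eta_2\|\le E .
\end{equation}
Here $\eta_1=\sum\gamma_{i\nu}\eta_1^{i\nu}$, and $\eta_2$ is $\sum\gamma_{i\nu}\eta_2^{i\nu}$ plus the noise in \eqref{eq:lin}. The bound holds because each sum has $\ell\log q$ terms of norm at most $\lambda^3$. We now check the two conditions of Definition \ref{def:two}.
\begin{enumerate}
\item \emph{Decoding from the left.} Let $y=e+Mj+\qh Ub$, where $e=(e_1,e_2)$. Then
\[
y_2-sy_1=\qh\Big(V_\mu j_2+\sum_lb_lU_l\Big)+\Big[e_2-se_1+e_0j_1+(e_0r+\eta_2-s\eta_1)j_2\Big].
\]
The bracket has norm at most
\[
\Delta\big(1+2\lambda^3+\lambda(2\lambda^3+1)E\big)\le4\lambda^4E\Delta,
\]
which is less than $q/4$ by \eqref{eq:params}. Since $\deg V_\mu+\deg j_2<\lambda$, no reduction modulo $Y^\lambda+1$ occurs in the product $V_\mu j_2$. Hence $f=V_\mu j_2+\sum_lb_lU_l$ in $\F_2[Y]$. If $\mu_i=0$, then \eqref{eq:f0} gives $f\equiv b_iU_i\pmod{\pi_i}$, and this is zero exactly when $b_i=0$.

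\item \emph{Decoding from the right.} Let $d=p-M^\top k$, that is,
\[
d_1=p_1-\bar a_1k_1-\bar a_2k_2,\qquad d_2=p_2-\low(\bar c_1k_1+\bar c_2k_2).
\]
Substituting \eqref{eq:form}, we obtain
\[
d_2-\low(\bar rd_1)=-\qh\,\low(\bar V_\mu k_2)+\Big[p_2-\low(\bar rp_1+\bar\eta_1k_1+\bar\eta_2k_2)\Big].
\]
The bracket has norm at most $\Delta(1+3\lambda E)<q/4$, so $g=\low(\bar V_\mu k_2)\bmod2$. Suppose that $\mu_i=1$. Using $\deg\rho_i<\lambda/2$ and then \eqref{eq:f1}, we have modulo $2$
\[
\ip{\rho_i}g=\ip{\rho_i}{\bar V_\mu k_2}=\ip{V_\mu\rho_i}{k_2}=\ip{U_i}{k_2}=(U^\top k)_i .\qedhere
\]
\end{enumerate}
\end{proof}

The verification of the two conditions used only \eqref{eq:form}. A client who knows $\mu$ can therefore send an LPR public key and an encryption of $\qh V_\mu$ directly, and Claim \ref{cl:prep} gives the following packed form of oblivious state preparation.

\begin{cor}
Under $\RLWE_q$ with polynomial $q$, there is a two-message protocol in which a classical client chooses $\mu\in\bits^n$, for $n=\Theta(\lambda/\log\lambda)$, and learns $\zeta\in\bits^n$, while the honest server obtains $\bigotimes_iH^{\mu_i}\ket{\zeta_i}$ up to negligible error. The string $\mu$ is computationally hidden from any server, and both parties use $\Ot(\lambda)$ operations.
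\end{cor}

\section{Extension to Quantum Leveled Fully Homomorphic Encryption}\label{sec:qfhe}
Fix an even constant $\alpha\ge2\alpha_0+10$. Then \eqref{eq:params} holds for every HE with $\ell\le\lambda+1$ and $B\le\lambda^{\alpha_0}$, and in particular for the scheme of Lemma \ref{lem:gsw}. Let HE be any such scheme.

Write the circuit $C$, on $w$ qubits, as the sequence $C_1,T_1,\dots,C_L,T_L,C_{L+1}$. Each $C_i$ is a Clifford circuit, and $T_i$ is a layer of $t_i\ge0$ $T$ gates on distinct qubits. Ancillas start in $\ket0$ with the trivial pad. At the end, some qubits are output, possibly after a standard basis measurement. We divide $T_i$ into $\lceil t_i/n\rceil$ batches of $n$ qubits, filling the last batch with dummy qubits whose keys are $0$. As in \cite{Mah18}, each level has its own keys, so no circular security assumption is needed.

\begin{scheme}\label{sch:qhe}\textbf{Packed Quantum Leveled Fully Homomorphic Encryption}
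\begin{itemize}
\item QHE.KeyGen$(1^\lambda,1^L)$: Let $h=\polylog(\lambda)$ be the depth bound determined below.
\begin{enumerate}
\item For $1\le i\le L+1$, sample $(pk_i,evk_i,\sigma^{(i)})\leftarrow\mathrm{HE.KeyGen}(1^\lambda,1^h)$.
\item For $1\le i\le L$, sample $(swk_i,\tau^{(i)})\leftarrow\mathrm{Setup}(\sigma^{(i)})$ and $ct_i\leftarrow\mathrm{HE.Enc}_{pk_{i+1}}(\sigma^{(i)},\tau^{(i)})$.
\item The public key is $pk_1$ and the secret key is $\sigma^{(L+1)}$. The evaluation key contains all $pk_i$, $evk_i$, $swk_i$ and $ct_i$.
\end{enumerate}
\item QHE.Enc: Apply a uniformly random pad $X^xZ^z$ to the message, and attach $ct_0\leftarrow\mathrm{HE.Enc}_{pk_1}(x,z)$. For a classical message, this amounts to adding $x$.
\item QHE.Eval: For $i=1,\dots,L+1$:
\begin{enumerate}
\item Apply $C_i$ to the padded state.
\item Evaluate the Boolean circuit $F_i$ defined below on $ct_{i-1}$, using $evk_i$. Call the resulting list of vectors $\Gamma_i$. It encrypts the current pad and, for each batch of $T_i$, the block $V_\mu$, where $\mu$ lists the $X$ keys of the batch.
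\item If $i\le L$, apply $T_i$. For each batch, run Convert$_{swk_i}$ on the vector $\gamma$ encrypting $V_\mu$, apply the operation of Claim \ref{cl:phase} to the batch, and record $(y,d,o)$.
\end{enumerate}
Return the output qubits (measured, if $C$ measures them) and $\Gamma_{L+1}$.
\item QHE.Dec: Recover the pad from $\Gamma_{L+1}$ by applying $\rd$ to \eqref{eq:lin}, and remove it. For measured qubits, add the $X$ keys.
\end{itemize}
\end{scheme}

It remains to define the circuits $F_i$. The input of $F_1$ is the initial pad, and $F_1$ performs only steps (c) and (d) below. For $i>1$, the input of $F_i$ is $(\sigma^{(i-1)},\tau^{(i-1)})$. The list $\Gamma_{i-1}$ and the measurement results of level $i-1$ are hardwired into it, and it proceeds as follows.
\begin{enumerate}
\item[(a)] Decrypt $\Gamma_{i-1}$ to obtain the previous pad $(x,z)$, and hence the string $\mu$ of each batch of $T_{i-1}$.
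\item[(b)] Compute $\zeta$ for each batch. For each qubit on which $T_{i-1}$ acted, with keys $x,z$ and with bits $\zeta,o$ from its batch, set
\begin{equation}\label{eq:update}
z\leftarrow z\oplus x\oplus\zeta\oplus ox .
\end{equation}
\item[(c)] Apply the $\F_2$-linear map by which $C_i$ conjugates Pauli operators.
\item[(d)] Output the pad, and $V_\mu$ for each batch of $T_i$. If $i=L+1$, output only the pad of the output qubits.
\end{enumerate}
The matrix in step (c) is computed in the clear, so that step has depth $O(\log w)$ however deep $C_i$ is. By Lemma \ref{lem:trees} and Theorem \ref{thm:twosided}, the other steps have depth $\polylog(\lambda)$. These bounds do not depend on $h$, so we can take $h=\polylog(\lambda)$ larger than the depth of every $F_i$.

\subsection{CPA Security}
\begin{thm}\label{thm:cpa}
If \textnormal{HE} is CPA secure and $\RLWE_q$ holds, then Scheme \ref{sch:qhe} is CPA secure.
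\end{thm}
\begin{proof}
For $i=L,L-1,\dots,1$ in turn, we make two changes to the view of the adversary.

First, we replace $ct_i$ by an encryption of zeros. At this point the view depends on the $(i+1)$st key only through $pk_{i+1}$, $evk_{i+1}$ and $ct_i$. For $i=L$ this is true by construction. For $i<L$ it is true because $ct_{i+1}$ and $swk_{i+1}$ have already been replaced. The change is therefore undetectable by the security of HE.

Second, we replace $swk_i$ by uniformly random ring elements. The hint $\tau^{(i)}$ no longer occurs in the view, and the messages $2^\nu\sigma^{(i)}_l$ are independent of the coins of Setup. This change is undetectable by the pseudorandomness of LPR.

After these $2L$ changes, $\sigma^{(1)}$ is unused, and we replace $ct_0$ by an encryption of zeros. The pad is now uniform and independent of the rest of the view. The padded register is then maximally mixed and in tensor product with everything else, whichever message was encrypted.
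\end{proof}

\subsection{Quantum Leveled FHE}
\begin{thm}\label{thm:main}
Assume $\RLWE_q$ for $q=\lambda^\alpha$. Then Scheme \ref{sch:qhe}, instantiated with Lemma \ref{lem:gsw}, is a quantum leveled fully homomorphic encryption scheme with classical keys. Evaluating a circuit $C$ on $w$ qubits, with $t$ $T$ gates and $T$-depth $L$, takes
\[
|C|+\Ot(t+\lambda L)\ \text{ quantum gates and }\ w+\Ot(\lambda)\ \text{ qubits},
\]
together with polynomial classical time.
\end{thm}
\begin{proof}
Security is Theorem \ref{thm:cpa}. Compactness holds because $\Gamma_{L+1}$ contains one vector of $R_q^\ell$ for every $\lambda$ bits of the output pad, and decryption only rounds \eqref{eq:lin}.

For correctness, note that HE.Eval never fails. Whatever the earlier measurement results are, $\Gamma_i$ encrypts the output of $F_i$. By Theorem \ref{thm:twosided}, each converted ciphertext is then two-sided for the string $\mu$ computed by $F_i$. We may therefore replace the packed phase operations, one at a time, by the ideal operations of Claim \ref{cl:phase}. There are polynomially many of them, so the total error is $2^{-\Omega(\kappa)}$.

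In the ideal execution, we claim the following for every sequence of measurement results: after step 2 of level $i$, the server holds the correct state of $C$ after $C_i$, under the pad that $\Gamma_i$ encrypts. For $i=1$ this follows from step (c). Suppose it holds at level $i$, and consider a qubit with keys $x,z$ on which $T_i$ acts. By \eqref{eq:T} and Claim \ref{cl:phase} with $\mu$ equal to the $X$ keys, the operator in front of the correct state becomes, up to a phase,
\[
S^xZ^{\zeta\oplus ox}\cdot S^xX^xZ^z=X^xZ^{z\oplus x\oplus\zeta\oplus ox}.
\]
This is the pad computed in \eqref{eq:update}. Step (c) of $F_{i+1}$ accounts for $C_{i+1}$, which completes the induction. The argument is an identity of operators, so it also holds in the presence of a reference system. At level $L+1$, it shows that decryption gives the output of $C$.

Apart from the gates of $C$, the only quantum work is one fast procedure per batch. Since $\lambda/n=O(\log\lambda)$, this takes
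\[
\Ot(\lambda)\sum_{i=1}^L\lceil t_i/n\rceil\le\Ot(\lambda)\,(t/n+L)=\Ot(t+\lambda L)
\]
gates. The batches can be processed one after another in the same $\Ot(\lambda)$ ancillas.
\end{proof}

The batches of a level can instead be processed in parallel. This uses $\Ot(w+\lambda)$ qubits and adds only $\polylog(\lambda)$ to the quantum depth of each level.

\section{Polylogarithmic Classical Overhead}\label{sec:classical}
The scheme of Lemma \ref{lem:gsw} spends polynomial classical time on each gate. We now replace it by a packed scheme. The next lemma is the method of \cite{GHS12} applied to the scheme of \cite{Bra12,FV12}. We include a proof because we need the outputs in the form \eqref{eq:lin}.

\begin{lem}\label{lem:packed}
Let $h=\polylog(\lambda)$. There is a modulus $Q=2^{\polylog(\lambda)}$ such that $\RLWE_Q$ implies a scheme with linear decryption for depth $h$, with $\ell=2$ and $B=\lambda^4$. Key generation takes time $\Ot(\lambda)$, encrypting $u$ bits takes time $\Ot(u+\lambda)$, and evaluating $F$ takes time $\Ot(|F|+\lambda)$, where $|F|$ counts inputs, gates and outputs.
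\end{lem}
\begin{proof}
Let $P$ be the least prime congruent to $1$ modulo $q$. By Linnik's theorem, $q<P\le\lambda^{O(1)}$. Since $2\lambda$ divides $P-1$, evaluation at the roots of $Y^\lambda+1$ identifies $R_P$ with $\F_P^\lambda$. We call these coordinates slots. The input bits are placed in slots.

\emph{Slots.} Index the slots by $\Z_{2\lambda}^*=\{\pm5^u:u\in\Z_{\lambda/2}\}$. The automorphism $Y\mapsto Y^{-1}$ flips the sign, and the automorphisms $Y\mapsto Y^{5^{v}}$ with $v=\pm2^\nu$ shift $u$ by $\pm2^\nu$. Let $N\ge\lambda$ be a power of $2$, and store $N$ values in $N/\lambda$ ring elements. The address of a value consists of the number of its ring element, its sign, and the binary digits of $u$.

A Bene\v{s} network \cite{Ben64} writes any permutation of the addresses as $O(\log N)$ stages, and can be computed in time $O(N\log N)$. Each stage swaps selected pairs of addresses that differ in one fixed bit. After a stage, each ring element is a sum of at most three terms. Each term is an old ring element, or its image under one of the automorphisms above, multiplied by a public $0/1$ mask. A permutation therefore costs $O((N/\lambda)\log N)$ ring operations in depth $O(\log N)$.

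\emph{Circuits.} View $F$ as an arithmetic circuit over $\F_P$. For each output block $v$, append a fast Fourier transform computing the slots of the polynomial $\frac{P-1}2v$ from its coefficients. Reduce the fan-out to $2$ by copying trees, and make the circuit layered. The result has $\polylog(\lambda)$ layers of width at most $N=\Ot(|F|+\lambda)$, and each gate has the form $\theta_3uu'+\theta_2u+\theta_1u'+\theta_0$ with public coefficients. To evaluate a layer, make two copies of the current array, permute the $2N$ values so that the left and right operands are aligned, and apply this formula slotwise. Altogether we obtain a layered circuit over $R_P$ with $\Ot(N/\lambda)$ operations and depth $h'=\polylog(\lambda)$. Its outputs are the polynomials $\frac{P-1}2v$. We pad the depth so that $h'$ depends only on $\lambda$ and $h$.

\emph{Encryption.} Let $Q$ be a power of $P$, and sample keys $s_0,\dots,s_{h'}\leftarrow\chi$. A pair $(c_1,c_2)\in R_Q^2$ encrypts $v\in R_P$ under $s_i$ with noise $e$ if $c_2-s_ic_1=(Q/P)v+e$. Fresh ciphertexts are LPR encryptions under $s_0$. For each $i<h'$, the evaluation key contains Ring-LWE samples with secret $s_{i+1}$ that mask the multiples by $2^\nu$, $\nu<\log Q$, of the following elements: $s_i$, $s_i^2$, and the images of $s_i$ under our $O(\log\lambda)$ automorphisms. These samples can be replaced by uniform ones for $i=h'-1,\dots,0$ in turn. CPA security then follows from that of LPR.

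We use the standard homomorphic operations for such ciphertexts (\cite{Bra12,FV12}; see \cite{GHS12} for key switching after an automorphism). A sum, a product, an operation with a public constant, or one of our automorphisms takes ciphertexts under $s_i$ to a ciphertext under $s_{i+1}$. It uses $O(\log Q)$ ring multiplications with $O(\log Q)$-bit coefficients. It multiplies a worst-case noise bound in $[1,Q/P)$ by at most $\Lambda=(\lambda P\log Q)^{O(1)}$, and fresh noise is also at most $\Lambda$. We can thus choose $Q\ge P\Lambda^{h'+1}$ with $\log Q=\polylog(\lambda)$. Each operation then takes time $\Ot(\lambda)$, and the final noise is at most $Q/P<Q/q$.

\emph{Output.} Multiply each final ciphertext by $q/Q$ and round its coefficients, obtaining $\gamma\in R_q^2$. With $\sigma=(-s_{h'},1)$,
\[
\gamma_1\sigma_1+\gamma_2\sigma_2=\frac qP\cdot\frac{P-1}2\,v+e'=\qh v-\frac q{2P}v+e'\pmod q,
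\qquad\|e'\|\le1+\frac{1+\lambda^3}2 .
\]
Since $q<P$, this is \eqref{eq:lin} with $B=\lambda^4$.
\end{proof}

\begin{thm}\label{thm:total}
Assume $\RLWE_q$ and $\RLWE_Q$, and instantiate Scheme \ref{sch:qhe} with Lemma \ref{lem:packed} and $L=D$. The result is a quantum leveled fully homomorphic encryption scheme with classical keys. Evaluating a circuit of depth $D$ on $w$ qubits takes $\Ot((w+\lambda)D)$ quantum gates and classical steps in total. Key generation takes time $\Ot(\lambda D)$, and encryption and decryption take time $\Ot(w+\lambda)$.
\end{thm}
\begin{proof}
The proofs of security, compactness, correctness and the quantum gate count in Section \ref{sec:qfhe} apply without change. Let $C_i$ and $T_i$ be the Clifford gates and the $T$ gates in layer $i$ of the circuit.

Since $\ell=2$, the key $\sigma^{(i)}$, the hint $\tau^{(i)}$ and the switching key $swk_i$ have size $\Ot(\lambda)$, and Convert takes time $\Ot(\lambda)$. This gives the bounds for the client. A level has at most $w/n+1$ batches, and its pad occupies $O(w/\lambda+1)$ blocks. Steps (a), (b) and (d) of $F_i$ use one fast circuit per batch or block, and $O(w)$ further gates. Step (c) has size $O(w)$, because $C_i$ is a single layer. Hence $F_i$ has size $\Ot(w+\lambda)$, and it can be assembled from precomputed pieces in the same time. By Lemma \ref{lem:packed}, each of the $D+1$ levels takes classical time $\Ot(w+\lambda)$.
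\end{proof}

Theorems \ref{thm:main} and \ref{thm:total} together give Theorem \ref{thm:informal}.

\end{document}
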